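\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Start}{\textsc{Start}}
\newcommand{\Feed}{\textsc{Feed}}
\newcommand{\Close}{\textsc{Close}}
\newcommand{\Send}{\textsc{Send}}
\newcommand{\Interrupt}{\textsc{Interrupt}}

\title{Chasing Convex Bodies with Bounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In convex body chasing, convex sets $K_1,K_2,\ldots\subseteq\R^d$ arrive online, and a point must visit each of them in turn while travelling as little as possible. The known competitive algorithms for general $d$ rely on the history of the requests, so their memory and their time per request grow with the length of the sequence. We give a deterministic $\mathrm{poly}(d)$-competitive algorithm that stores $O(d^3)$ real numbers, however long the sequence is. It serves each request with one projection and $O(d^2)$ amortized arithmetic operations, the cost of one step of the ellipsoid method.
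\end{abstract}

\section{Introduction}

An instance of \emph{convex body chasing} is a sequence of nonempty closed convex sets $K_1,\dots,K_T$ in Euclidean space $\R^d$. The algorithm starts at $x_0=0$. On seeing $K_t$, and knowing nothing about later requests, it picks a point $x_t\in K_t$. It pays
\[ ALG:=\sum_{t=1}^T\|x_t-x_{t-1}\|, \]
and it is \emph{$\rho$-competitive} if $ALG\le\rho\cdot OPT$ on every instance, where $OPT$ is the least cost achievable offline. The aim is a ratio $\rho$ that depends on $d$ but not on $T$.

The problem is due to Friedman and Linial~\cite{FL}, who solved it in the plane. Bubeck, Lee, Li and Sellke~\cite{BLLS} obtained the first finite ratio in every dimension, namely $2^{O(d)}$. Argue, Gupta, Guruganesh and Tang~\cite{AGGT}, and independently Sellke~\cite{Sellke}, brought this down to $O(\min(d,\sqrt{d\log T}))$ by combining the Steiner point with the work function. Christianson~\cite{Chr} recently proved a lower bound of $\Omega(d)$, so the optimal ratio is $\Theta(d)$.

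These results remove $T$ from the competitive ratio, but they leave it in the computation. The work function at time $t$ is defined by all $t$ requests. The implementation for half-spaces in~\cite[Section~3]{AGGT} stores these requests and solves randomly chosen cone programs over them, in time polynomial in $t$ per step. The sets tracked in~\cite{BLLS} are likewise defined by paths through arbitrarily many past requests. Restarting when $OPT$ doubles does not help, because there is no bound on the number of requests between doublings. The difficulty of computing the Steiner point of the work function has also been noted in applications to control~\cite{YGW}. Algorithms that forget the past are known under extra assumptions, such as linear growth of the costs in the functional version of the problem~\cite{CGW}. For general $d$, to our knowledge, no competitive algorithm was known whose memory and time per request are bounded in terms of $d$, even for half-spaces. We show that ratio, memory and time can all be polynomial in $d$ at once.

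\begin{theorem}\label{thm:main}
There is a deterministic $O(d^{10}\log^3(2d))$-competitive algorithm for chasing convex bodies in $d$-dimensional Euclidean space that stores $O(d^3)$ real numbers. For each request $K_t$ it computes one projection onto $K_t$ and performs $O(d^2)$ amortized, and $O(d^4)$ worst-case, further operations.
\end{theorem}

An operation is an addition, subtraction, multiplication, division, square root or comparison of real numbers. For a half-space the projection takes $O(d)$ operations, so $T$ half-spaces are served in total time $O(d^2T)$. Two limitations should be stated. Our ratio is well above the optimal $\Theta(d)$, and we do not know whether that optimum can be reached with $\mathrm{poly}(d)$ memory. Also, we work in exact arithmetic and do not analyze rounding.

We derive Theorem~\ref{thm:main} from a result about a game with first-order feedback and no lookahead. A player starts at $z_1=0$. At time $t$ it is shown an affine function $f_t$ with $\|\nabla f_t\|\le1$, pays the positive part $f_t(z_t)_+$, and only then moves to $z_{t+1}$.

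\begin{theorem}\label{thm:affine}
There is a deterministic player, with the memory and operation bounds of Theorem~\ref{thm:main}, such that for all $T$ and all paths $0=y_0,y_1,\dots,y_T$,
\[
\sum_{t=1}^T\big(f_t(z_t)_++\|z_{t+1}-z_t\|\big)
\le O(d^4\log(2d))\sum_{t=1}^Tf_t(y_t)_+ +O(d^{10}\log^3(2d))\sum_{t=1}^T\|y_t-y_{t-1}\|.
\]
\end{theorem}

The player is described and analyzed in Section~\ref{sec:alg}, and its resources are counted in Section~\ref{sec:impl}. It uses neither the Steiner point nor the work function. It keeps a few nonnegative combinations of past requests as certificates that $OPT$ is large, and it builds them by a recursion on the dimension. The closest earlier argument is that of~\cite{BLLS}, which extends the nested-case algorithm of~\cite{ABCGL}. From these papers we take the idea of working in a lower-dimensional flat until a cutting plane emerges. In~\cite{BLLS} the losses of successive dimensions multiply to $2^{O(d)}$. Here a lower-dimensional call hands back a single affine function, and the caller preserves all but an $O(1/d)$ fraction of the total value it receives. This bounds the memory and keeps the ratio polynomial.

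Several other ingredients have precedents. Our rank-one update is a form of Shor's space dilation~\cite{Shor}. Dual certificates for the ellipsoid method appear in~\cite{BT,NOR}. Identity~\eqref{eq:pot} below is the usual potential calculation for online gradient descent~\cite{Zin}. Losing only a factor $1+\delta$ per level of a recursion is familiar from metrical task systems on trees~\cite{BBBT}.

Our results extend to \emph{convex function chasing}, where the request is a convex function $g_t\ge0$ and the algorithm pays $g_t(x_t)$ on top of its movement. One can use the epigraph reduction of~\cite{BLLS}. If the $g_t$ are $1$-Lipschitz, one can instead apply Theorem~\ref{thm:affine} to a tangent of $g_t$ at $z_t$, which needs only one value and one subgradient per step. The analogous question of history-independent running time for the $k$-server problem is studied in~\cite{CC,Huang}. Memory requirements for static convex feasibility are studied in~\cite{Bla}.

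\subsection{Notation}

For a linear subspace $U$, let $B_U$ be its closed unit ball and $\Pi$ the orthogonal projection onto it. Norms of linear maps are operator norms. Given an affine function $\ell$ on $\R^d$ and an affine function $\varphi$ on a flat $o+U$, we write
\[ \ell\sim\varphi\qquad\text{if}\qquad \ell(o)=\varphi(o)\quad\text{and}\quad\|\Pi\nabla\ell-\nabla\varphi\|\le1 . \]
The point $o$ and the subspace $U$ will be clear from context. This relation is preserved by convex combinations, and by adding the same affine function to both sides.

We use the parameters
\[
\delta:=\frac1{100d},\quad \Lambda:=40\lceil\ln(2d)\rceil,\quad Q:=\frac{2d\Lambda}{\delta},\quad
\eta:=\frac{\delta}{8Q},\quad R:=16Q,\quad N:=\frac{32Q^2}{\delta^2}.
\]
They satisfy $Q/\eta=\delta N/4$ and $\ln(1+8N)\le26+6\ln d+2\ln\Lambda\le\Lambda$.

\section{The Algorithm}\label{sec:alg}

The player keeps a stack of at most $d+1$ \emph{frames}. Each frame works in a flat. It tries to build a combination of requests whose value on the flat is large and whose gradient is small; such a function shows that any offline path has paid a lot. To keep the gradient small, the frame holds a family of combinations with different slopes, which it uses to cancel the gradients of incoming functions. The incoming functions in turn widen the family. As long as the family is narrow in some direction $u$, the frame delegates the requests to a child that moves orthogonally to $u$. The child either returns a combination of large value or accumulates gradient along $u$. The second outcome widens the family by a definite amount, so it cannot happen often.

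\subsection{Frames}

A frame is created with a subspace $U$, an \emph{origin} $o\in\R^d$ and a \emph{target} $\e\in(0,\infty]$. It stores a number $s$, a point $c\in o+U$, and a family of affine functions $C_\theta$ on $\R^d$, depending affinely on $\theta\in B_U$, such that
\begin{equation}\label{eq:cone}
C_\theta\ \sim\ \big(y\mapsto s+\ip{\theta,y-c}\big).
\end{equation}
Initially $s=0$, $c=o$, and every $C_\theta$ is the zero function.

The frame also has a \emph{scale} $M\ge0$, a \emph{value} $S$ and a \emph{point} $z$. Initially it is \emph{idle}, meaning that $M=0$, $S=s$ and $z=c$. When $M>0$ the frame is in a \emph{phase}. It then stores, in addition, an invertible operator $E$ on $U$, vectors $p\in B_U$ and $a\in o+U$, and a second family $P_\xi$, affine in $\xi\in B_U$, such that
\begin{equation}\label{eq:family}
P_\xi\ \sim\ \big(y\mapsto S+\ip{E(\xi-p),y-a}\big).
\end{equation}
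In particular $P_p\sim S$, a constant function. During a phase the point of the frame is
\[ z:=a+16M\,E^{-\top}p . \]
There are three operations on a frame.

\paragraph{$\Start(F,\mu)$.} This requires $\mu>0$ and $F\sim s+\mu$. It abandons the current phase, if there is one, and begins a new phase with
\[ M=\mu,\quad P_\xi=(1-\delta)F+\delta C_\xi,\quad S=s+(1-\delta)\mu,\quad E=\delta I,\quad p=0,\quad a=c. \]
Then~\eqref{eq:family} follows from~\eqref{eq:cone}.

\paragraph{$\Feed(\ell)$.} First multiply the affine function $\ell$ by $\sigma:=\min(1,\eta/\|E^{-1}\Pi\nabla\ell\|)$, reading $\eta/0$ as $\infty$. The input is \emph{clipped} if $\sigma<1$. For the rescaled $\ell$, define
\[ w:=\ell(z),\quad q:=E^{-1}\Pi\nabla\ell,\quad \hat q:=\frac{q}{\|q\|},\quad
\lambda(\xi):=1-\delta+\delta\ip{\hat q,\xi},\quad \bar\lambda:=\frac{\lambda(p)}{1+\delta\|q\|}, \]
with $\hat q=0$ if $q=0$. Note that $\|q\|\le\eta$ and that $\lambda(\xi)\in[1-2\delta,1]$ on $B_U$. The new state is
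\begin{gather*}
P'_\xi=P_\xi+\lambda(\xi)\ell,\qquad E'=E(I+\delta q\hat q^{\top}),\qquad p'=p-\bar\lambda q,\\
S'=S+\bar\lambda\,\ell(a),\qquad a'=a-\delta\,\ell(a)\,(E')^{-\top}\hat q .
\end{gather*}

\paragraph{$\Close$.} This requires $\|p\|\le1/2$ and $\|E^{-1}\|\le1/2$. It sets $C_\theta\gets P_{p+E^{-1}\theta}$, $s\gets S$ and $c\gets a$, and makes the frame idle. Then~\eqref{eq:cone} follows from~\eqref{eq:family}.

\begin{lemma}\label{lem:feed}
Suppose that~\eqref{eq:family} holds and $\|p\|\le0.4$ before a $\Feed$. Then~\eqref{eq:family} holds after it, $\|p'\|\le1/2$, and $\bar\lambda\in[1-2\delta,1]$. Moreover $\|(E')^{-1}\|\le\|E^{-1}\|$, $\det E'=(1+\delta\|q\|)\det E$, and
\begin{equation}\label{eq:pot}
S'-8M\|p'\|^2=S-8M\|p\|^2+\bar\lambda w-8M\bar\lambda^2\|q\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $0<\bar\lambda\le1$, we have $\|p'\|\le0.4+\eta\le1/2$. Also $\lambda(p')=\lambda(p)-\delta\bar\lambda\|q\|=\bar\lambda$, which gives the range of $\bar\lambda$ and shows that $\lambda(\xi)=\bar\lambda+\delta\ip{\hat q,\xi-p'}$. Add $\lambda(\xi)\ell$ to the right side of~\eqref{eq:family}. On the flat, the sum has gradient
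\[ E(\xi-p+\lambda(\xi)q)=E(I+\delta q\hat q^\top)(\xi-p')=E'(\xi-p'), \]
and its value at $a$ is $S'+\delta\ell(a)\ip{\hat q,\xi-p'}=S'+\ip{E'(\xi-p'),a-a'}$. So~\eqref{eq:family} is preserved.

The operator $I+\delta q\hat q^\top$ stretches the direction $\hat q$ by $1+\delta\|q\|$ and fixes its orthogonal complement. This gives the claims about $E'$. Finally, $w=\ell(a)+16M\ip{q,p}$, and expanding $\|p-\bar\lambda q\|^2$ gives~\eqref{eq:pot}.
\end{proof}

In particular, $\|E^{-1}\|\le1/\delta$ throughout a phase.

\subsection{The Stack}

The highest frame, the \emph{root}, has $U=\R^d$, $o=0$ and $\e=\infty$. Initially it is the only frame. Between requests we say that the stack is \emph{at rest}. At rest, the lowest frame is idle, and its point is the position $z_t$ of the player. Every other frame is in a phase and has a \emph{direction}, which is a unit vector $u\in U$. Its \emph{child}, the frame just below it, has subspace $U\cap u^\perp$, origin $z$ and target $M/N$. Thus the directions of the ancestors of a frame form an orthonormal basis of $U^\perp$.

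Algorithm~\ref{alg:main} processes one request. Its variables refer to a \emph{current frame}, which moves up the stack through two subroutines.
\begin{itemize}
\item $\Send(\ell,\mathcal F)$ deletes all frames below $\mathcal F$, makes $\mathcal F$ current, and runs $\Feed(\ell)$ on it.
\item $\Interrupt(\ell)$ runs $\Send(\ell,\mathcal F)$, where $\mathcal F$ is an ancestor of the current frame whose direction $u$ maximizes $|\ip{u,\nabla\ell}|$.
\end{itemize}

\begin{algorithm}[h]
\caption{Processing the request $f_t$}\label{alg:main}
\begin{algorithmic}[1]
\State $\Delta\gets f_t(z_t)$; \textbf{if} $\Delta\le0$ \textbf{then stop}
\State make current the highest frame with $\Delta\ge4RM$, and delete the frames below it \label{ln:take}
\State $\Start(C_{-\Pi\nabla f_t}+f_t,\ f_t(c))$ \label{ln:start}
\Loop
\If{$\|\nabla P_p\|>4$} $\Interrupt(P_p)$ \label{ln:int1}
\ElsIf{$S\ge\e$} $\Send(P_p,\text{parent})$ \label{ln:ret}
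\Else
\If{$S\ge s+2M$} $\Start(P_p,\ S-s)$ \label{ln:double}
\EndIf
\If{the $d\times d$ matrix $E^{-1}\Pi$ has a row $r$ with $\|r\|>1/(2\sqrt d)$} \label{ln:row}
\State $u\gets r/\|r\|$; create a child; \textbf{stop} \label{ln:child}
\EndIf
\State $\Close$ \label{ln:close}
\If{$\|\nabla C_\theta-\nabla C_0\|>8$ for some $\theta\in B_U$} $\Interrupt(C_\theta)$ \label{ln:int2}
\Else\ \textbf{stop}
\EndIf
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

We say that the frame chosen in line~\ref{ln:take} \emph{takes} the request. It exists because the lowest frame has $M=0$. The rows of $E^{-1}\Pi$ lie in $U$, so $u\in U$ in line~\ref{ln:child}. If line~\ref{ln:close} is reached, then $E^{-1}\Pi$ has Frobenius norm at most $1/2$, so $\|E^{-1}\|\le1/2$. The remaining preconditions, $f_t(c)>0$ in line~\ref{ln:start} and the bounds on $\|p\|$, are verified in Lemma~\ref{lem:phase}.

The tests ensure that every frame at rest satisfies
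\begin{equation}\label{eq:rest}
\begin{gathered}
S<\e,\qquad \|\nabla C_0\|\le4,\qquad\|\nabla C_\theta-\nabla C_0\|\le8\quad(\theta\in B_U),\\
\text{and, during a phase,}\qquad S-s<2M,\qquad\|\nabla P_p\|\le4 .
\end{gathered}
\end{equation}
Here we use that line~\ref{ln:double} lowers $S$ and replaces $P_p$ by a convex combination of $P_p$ and $C_0$.

\begin{lemma}\label{lem:interrupt}
As long as~\eqref{eq:cone} and~\eqref{eq:family} hold, the root never calls $\Send$ or $\Interrupt$. An input sent by $\Interrupt$ is clipped, and after rescaling it has $\|\nabla\ell\|\le4d\eta$. Every rescaled input has $\|\nabla\ell\|\le4$. An unclipped input comes from line~\ref{ln:ret}, and its $w$ equals the value of the child, so $w\ge M/N$.
\end{lemma}

\begin{proof}
The argument $\ell$ of an $\Interrupt$ has $\|\nabla\ell\|>4$. By~\eqref{eq:cone} and~\eqref{eq:family}, the component of $\nabla\ell$ in the sender's subspace has norm at most $2$. So the sender is not the root, which also never reaches its infinite target. The orthogonal component has norm at least $\|\nabla\ell\|/2$, and hence the receiver's direction satisfies $|\ip{u,\nabla\ell}|\ge\|\nabla\ell\|/(2\sqrt d)$. The receiver has not changed since it chose its row $r$, so
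\[ \|E^{-1}\Pi\nabla\ell\|\ge|\ip{r,\nabla\ell}|\ge\|\nabla\ell\|/(4d)>\eta . \]
This proves the claims about interrupts. An input from line~\ref{ln:ret} has gradient of norm at most $4$, by line~\ref{ln:int1}. At the child's origin, which is the receiver's point, it equals the child's value.
\end{proof}

\subsection{The Analysis of a Phase}

The central fact is part~(b) of the next lemma: a phase keeps almost all of the value that is fed into it.

\begin{lemma}\label{lem:phase}
All operations of Algorithm~\ref{alg:main} meet their preconditions and preserve~\eqref{eq:cone} and~\eqref{eq:family}. Consider a phase of scale $M$ after $n\ge0$ inputs, and let $q_i,w_i$ be the quantities from its $i$-th $\Feed$. Put $X:=S-s$ and $W:=\sum_{i\le n}(w_i)_+$. Then:
\begin{enumerate}
\item[(a)] $n\le2N$, $\sum_i\|q_i\|\le Q$ and $\|p\|\le1/2$. At most $\delta N/4$ inputs are clipped.
\item[(b)] $X\ge(1-3\delta)M+(1-2\delta)W+8M\|p\|^2$.
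\item[(c)] If $X<2M$, then $a$ and $z$ are within $RM$ of $c$ and of each other, and $z$ has travelled at most $33QM/\delta$ during the phase.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the operations of all frames, in the order in which they occur.

\emph{Distances.} We first draw some consequences of the induction hypothesis. By~(b), $M\le2X$, and in particular $s,S\ge0$. A $\Close$ occurs only when $X<2M$ and $S<\e$. It raises $s$ by $X$ and moves $c$ by at most $RM\le2RX$. Hence $\|c-o\|\le2Rs\le2R\e$ at all times. At rest we also have $\|z-o\|\le2Rs+RM\le2R\e$, and the target of a child is $M/N\le2\e/N\le\e/2$.

Now fix a frame in a phase, with point $z$ and scale $M$, and let $o^*,c^*$ belong to one of its descendants. Summing a geometric series down the stack gives
\begin{equation}\label{eq:dist}
\|z_t-z\|\le\frac{4RM}N,\qquad \|o^*-z\|+\|c^*-o^*\|\le\frac{4RM}N .
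\end{equation}

\emph{The operations $\Start$ and $\Close$.} For the frame that takes a request, (c) and~\eqref{eq:dist} give $\|z_t-c\|\le2RM\le\Delta/2$; if the frame is idle, then $z_t=c$. Therefore
\begin{equation}\label{eq:deep}
f_t(c)\ge\Delta/2>0 .
\end{equation}
Also $C_{-\Pi\nabla f_t}+f_t\sim s+f_t(c)$ by~\eqref{eq:cone}. So line~\ref{ln:start} is legal. Line~\ref{ln:double} is legal by~\eqref{eq:family}, and line~\ref{ln:close} by~(a). Claims (a)--(c) are immediate after a $\Start$.

\emph{The $n$-th $\Feed$, part (a).} Just before this operation $X<2M$, by~\eqref{eq:rest}. So~(b) gives $W\le1.1M$ and $\|p\|\le0.4$ at that moment, and Lemma~\ref{lem:feed} applies. By Lemma~\ref{lem:interrupt}, at most $1.1N$ of the earlier inputs were unclipped. Thus $n\le1.1N+\delta N/4+1\le2N$.

Each input adds $\delta(\Pi\nabla\ell)\hat q^\top$ to $E$, so after the operation $\|E\|\le\delta(1+8N)$. Comparing determinants,
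\[ \frac\delta2\sum_i\|q_i\|\le\sum_i\ln(1+\delta\|q_i\|)=\ln\det(E/\delta)\le d\ln(1+8N)\le d\Lambda . \]
Hence $\sum_i\|q_i\|\le Q$. A clipped input has $\|q_i\|=\eta$, so there are at most $Q/\eta=\delta N/4$ of them.

\emph{Part (b).} Only an interrupt can have $w_i<0$. Let $o^*,c^*$ belong to its sender. Before rescaling, the function sent satisfies $\ell(o^*)\ge-\|c^*-o^*\|$, by~\eqref{eq:cone} or~\eqref{eq:family}. Since $\|\nabla\ell\|\ge1$, inequality~\eqref{eq:dist} gives $\ell(z)\ge-\|\nabla\ell\|\cdot4RM/N$. This last inequality survives rescaling, so $w_i\ge-16d\eta RM/N$ by Lemma~\ref{lem:interrupt}. The negative $w_i$ therefore have total magnitude at most
\[ \frac Q\eta\cdot\frac{16d\eta RM}{N}=8d\delta^2M\le\delta M . \]
Also $8M\sum_i\|q_i\|^2\le8M\eta Q=\delta M$. The quantity $X-8M\|p\|^2$ starts at $(1-\delta)M$, so summing~\eqref{eq:pot} proves~(b).

\emph{Part (c).} If $X<2M$ still holds, then $W\le1.1M$ and $\sum_i|w_i|\le2M$. One input moves $a$ by at most
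\[ |\ell(a)|=|w-16M\ip{q,p}|\le|w|+8M\|q\| . \]
So $a$ has travelled at most $2M+8QM\le9QM$ from $c$. Also $\|z-a\|\le8M/\delta\le4QM$. This proves the distance bounds. Since
\[ (E')^{-\top}p'-E^{-\top}p=(E')^{-\top}\big(-\bar\lambda q-\delta\ip{q,p}\hat q\big), \]
one input changes $z-a$ by at most $32M\|q\|/\delta$. So $z$ has travelled at most $9QM+32QM/\delta\le33QM/\delta$.
\end{proof}

\subsection{The Competitive Ratio}

We now show that the value of the root bounds the player's cost from above and the offline cost from below. To account for the player's cost, we make two kinds of \emph{charges}. A frame is charged $\Delta$ when it takes a request. It is charged $34QM/\delta$ the first time it creates a child in a phase of scale $M$.

\begin{lemma}\label{lem:move}
The cost $\sum_t(f_t(z_t)_++\|z_{t+1}-z_t\|)$ is at most twice the sum of all charges.
\end{lemma}

\begin{proof}
The charges of the first kind add up to $\sum_tf_t(z_t)_+$. The position of the player is the sum of the offsets $z-o$ of the frames on the stack. The offset of a frame starts at zero, and we regard it as returning to zero when the frame is deleted. So each frame contributes at most twice the length of the path through its points at rest.

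A phase that never creates a child receives no input and does not move $z$ or $c$. In any other phase, $z$ starts at $c$. By Lemma~\ref{lem:phase}(c), it travels at most $33QM/\delta$ up to the last moment at which $X<2M$, and no later point of the phase is occupied at rest. It then takes at most $RM\le QM/\delta$ to reach $c$ (for a $\Start$) or $a$ (for a $\Close$). The charge for the phase covers this length.
\end{proof}

The \emph{bill} of a frame is the sum of all charges made so far to it and to its descendants, including deleted ones. Define
\[ \kappa_m:=(1+15\delta)^{m+1}\cdot\frac{40}{\eta\delta}\qquad(-1\le m\le d). \]
Since $15\delta(d+1)\le0.3$, we have $\kappa_d\le80/(\eta\delta)=O(d^4\Lambda)$.

\begin{lemma}\label{lem:bill}
A frame with $\dim U=m$ has a bill of at most $\kappa_mS$, both at rest and after each operation on it.
\end{lemma}

\begin{proof}
We use induction on $m$; the argument also covers $m=0$, where there are no children. Write $\kappa:=\kappa_{m-1}\ge320Q/\delta^2$.

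\emph{One child.} By~\eqref{eq:rest} and the induction hypothesis, a child at rest has a bill of at most $\kappa M/N$. Suppose that the child is deleted because our frame receives an input, with value $w$. If the input is unclipped, the child's final bill is at most $\kappa w$, by Lemma~\ref{lem:interrupt}. If it is clipped, we claim that the final bill is at most $\kappa w_++2\kappa M/N$.

The only charge since the last rest is $\Delta$, so it suffices to show that $\Delta\le\kappa w_++\kappa M/N$. If a frame below the child took the request, then $\Delta$ is less than $4R$ times the child's scale, and so $\Delta\le8RM/N\le\kappa M/N$. Otherwise the child took it, and by~\eqref{eq:deep} its value after line~\ref{ln:start} is some $S^*\ge\Delta/3$. If $S^*<M/N$, then $\Delta\le3M/N$. If $S^*\ge M/N$, the child immediately sends its function $P_p$, in line~\ref{ln:int1} or~\ref{ln:ret}. This function equals $S^*$ at $z$, and its gradient has norm at most $13$ by~\eqref{eq:rest}. Hence $\sigma\ge\eta\delta/13$ and $w=\sigma S^*\ge\eta\delta\Delta/39\ge\Delta/\kappa$. This proves the claim.

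\emph{One phase.} At most $\delta N/4$ inputs are clipped, so the children replaced by inputs contribute at most $\kappa(W+\delta M/2)$. A living child contributes at most $\kappa M/N\le\kappa\delta M/2$. The charge for the phase itself is at most $\kappa\delta M$. Put $k:=\kappa/(1-2\delta)$. By Lemma~\ref{lem:phase}(b), the bill has grown since the phase began by at most
\begin{equation}\label{eq:phasebill}
\kappa(W+2\delta M)\le k\,(X-M+5\delta M).
\end{equation}

\emph{Consecutive phases.} Let $b$ be the part of the bill incurred since the frame was last idle. We claim that $b\le(1+5\delta)kM$ whenever a phase begins. Together with~\eqref{eq:phasebill}, this gives
\begin{equation}\label{eq:roundbill}
b\le k\,(X+10\delta M)
\end{equation}
during that phase. We prove the claim by induction on the phases, writing $M$ for the old scale and $M'$ for the new one.

In line~\ref{ln:double} we have $M'=X\ge2M$, so~\eqref{eq:roundbill} gives $b\le(1+5\delta)kM'$. In line~\ref{ln:start}, we had $b\le3kM$ before the request, by~\eqref{eq:rest} and~\eqref{eq:roundbill}; this also holds if the frame was idle. Since $M'\ge\Delta/2\ge2RM$, after the request we have
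\[ b\le3kM+\Delta\le\frac{3kM'}{2R}+2M'\le kM' . \]
This proves the claim.

Finally, $M\le X/(1-3\delta)$, so~\eqref{eq:roundbill} gives $b\le(1+11\delta)kX\le\kappa_mX$. Each $\Close$ adds $X$ to $s$. So the rest of the bill is at most $\kappa_ms$, and the whole bill is at most $\kappa_mS$.
\end{proof}

For the lower bound, fix a path $0=y_0,y_1,\dots,y_T$ and write
\[ H(i,t):=\sum_{i<j\le t}f_j(y_j)_+,\qquad L(i,t):=\sum_{i<j\le t}\|y_j-y_{j-1}\|,\qquad G:=20\delta N=O(d^5\Lambda^2). \]
All combinations formed by the algorithm have weights in $[0,1]$. For this reason, the errors caused by the motion of $y_t$ add up across the frames and do not multiply.

\begin{lemma}\label{lem:valid}
After $T$ requests, the value of the root satisfies $S\le H(0,T)+((d+1)G+1)\,L(0,T)$.
\end{lemma}

\begin{proof}
First, all functions $C_\theta$ and $P_\xi$ stored at rest have gradients of norm at most $G$. For $C_\theta$ this follows from~\eqref{eq:rest}. For $P_\xi$, the norm $\|\nabla P_\xi-\nabla P_0\|$ is at most $8\delta$ when the phase begins, and it grows by at most $4\delta$ with each of at most $2N$ inputs. Since $\|\nabla P_p\|\le4$, we get $\|\nabla P_\xi\|\le4+2(8\delta+8\delta N)\le G$.

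Consider a frame with $\dim U=m$ that was created during request $i$, where $i=0$ for the root. We claim that after any operation on this frame during request $t$, each of its functions $\ell\in\{C_\theta,P_\xi\}$ satisfies
\begin{equation}\label{eq:valid}
\ell(y_t)\le H(i,t)+(m+1)G\,L(i,t).
\end{equation}
This holds at creation, with $t=i$, and we continue by induction on the operations. Let $t'<t$ be the last earlier request during which the frame was created or operated on. By the gradient bound, the functions it has stored since then have value at $y_t$ at most
\[ H(i,t')+(m+1)G\,L(i,t')+G\,L(t',t). \]
The first operation on the frame during request $t$ is line~\ref{ln:start} or a $\Feed$. Each new function is a convex combination of old ones plus $\alpha\ell^*$, where $\alpha\in[0,1]$, and $\ell^*$ is either $f_t$ or a function stored by a descendant. The descendants were created during request $t'$ or later and have dimension less than $m$. So in both cases
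\[ \alpha\,\ell^*(y_t)\le H(t',t)+mG\,L(t',t). \]
Adding the two bounds gives~\eqref{eq:valid}. Any further operation on this frame during request $t$ is line~\ref{ln:double} or~\ref{ln:close}, and these only take convex combinations. The claim follows.

At the end, the root stores a function $\ell\sim S$, namely $P_p$ or $C_0$. It has $\ell(0)=S$ and $\|\nabla\ell\|\le1$. Let $t$ be the last time the root was created or operated on. Then $S\le\ell(y_t)+\|y_t\|\le\ell(y_t)+L(0,T)$, and~\eqref{eq:valid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The bill of the root is the sum of all charges. By Lemmas~\ref{lem:move}--\ref{lem:valid}, the player pays at most
\[ 2\kappa_dS\le2\kappa_d\big(H(0,T)+((d+1)G+1)L(0,T)\big)=O(d^4\Lambda)\,H(0,T)+O(d^{10}\Lambda^3)\,L(0,T). \]
The resource bounds are proved in Proposition~\ref{prop:impl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
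Simulate the player, and serve $K_t$ at the projection $x_t$ of $z_t$ onto $K_t$. If $x_t=z_t$, give the player $f_t:=0$. Otherwise give it
\[ f_t(y):=\frac{\ip{z_t-x_t,\ y-x_t}}{\|z_t-x_t\|}. \]
Then $f_t(z_t)=\|z_t-x_t\|$, so by the triangle inequality $ALG$ is at most twice the player's cost. Since $f_t\le0$ on $K_t$, an optimal offline path has $H(0,T)=0$ and $L(0,T)=OPT$. Now apply Theorem~\ref{thm:affine}.
\end{proof}

\section{An Implementation in Quadratic Amortized Time}\label{sec:impl}

It remains to count the resources used by Algorithm~\ref{alg:main}. Most of its steps are rank-one updates, and the more expensive steps are rare.

\begin{proposition}\label{prop:impl}
Algorithm~\ref{alg:main} can be implemented with $O(d^3)$ real numbers of memory, so that each request takes $O(d^4)$ operations and the first $T$ requests take $O(d^2T)$ operations in total, for every $T$.
\end{proposition}

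\begin{proof}
A frame stores $\dim U$, the $d\times d$ matrices $\Pi$ and $J:=E^{-1}\Pi$, and a constant number of vectors and scalars. It stores each of the maps $\theta\mapsto C_{\Pi\theta}$ and $\xi\mapsto P_{\Pi\xi}$ as a $(d+1)\times(d+1)$ matrix. There are at most $d+1$ frames, which gives the memory bound.

A $\Feed$ makes a rank-one update to the matrix of $P$, and updates $J$ by
\[ J'=J-\frac{\delta\|q\|}{1+\delta\|q\|}\,\hat q\,(\hat q^\top J). \]
So it takes $O(d^2)$ operations. The same bound holds for a $\Start$, for choosing the receiver of an interrupt, for the tests in lines~\ref{ln:int1}--\ref{ln:row}, and for creating a child, whose projection is $\Pi-uu^\top$.

A $\Close$ is one matrix product. For the test in line~\ref{ln:int2}, let $A$ be the matrix of the linear map $\theta\mapsto\nabla C_{\Pi\theta}-\nabla C_0$. Symmetric Gaussian elimination either shows that $64I-A^\top A$ is positive semidefinite, or finds a vector $v$ with $\|Av\|>8\|v\|$. In the second case we use $\theta=\Pi v/\|\Pi v\|$. So lines~\ref{ln:close} and~\ref{ln:int2} take $O(d^3)$ operations. When $U=\{0\}$ they amount to copying one affine function.

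Each pass through the loop either stops or moves up the stack. So a request causes at most $d+1$ passes and takes $O(d^4)$ operations.

For the amortized bound, note that a request creates at most one frame, and each $\Feed$ is preceded by the deletion of a frame. So $T$ requests cause at most $T$ calls to $\Feed$ and at most $2T$ passes. Now consider a phase with $U\ne\{0\}$ that ends in a $\Close$. During this phase $\|E^{-1}\|$ falls from $1/\delta$ to at most $1/2$, and one $\Feed$ lowers it by a factor of at most $1+\delta\eta$. The phase therefore contains at least $1/(\delta\eta)\ge d$ calls to $\Feed$. Hence the $O(d^3)$ steps occur at most $T/d$ times, and the total is $O(d^2T)$.
\end{proof}

\end{document}
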